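# Quantum symmetries of weak Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu proved that a bialgebra (co)action on a Hopf algebra is classical if it preserves the unit, multiplication and comultiplication. We remove the unit hypothesis and extend the theorem to all weak Hopf algebras with trivial hypercenter, in any dimension and over any field. Over an algebraically closed field we also describe all quantum isomorphisms between arbitrary weak Hopf algebras. In particular, the quantum automorphism group of a finite-dimensional weak Hopf algebra is a free product of free wreath products of classical group schemes by quantum permutation groups.

## 1. Introduction

### Previous results

Kasprzak, Sołtan and Woronowicz [KSW] proved that the quantum automorphism group of a finite quantum group is classical; [BGHP] gives a graphical proof. Budziński and Kasprzak [BK] proved that unital quantum families of morphisms between Hopf algebras are classical.

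The strongest results I know are Chirvasitu's. Let a bialgebra $B$ coact or act on a Hopf algebra, preserving its unit $\eta$, multiplication $\mu$ and comultiplication $\Delta$. By [C1, Theorem 0.2], the whole Hopf structure is preserved. A coaction factors through a commutative sub-bialgebra, and an action factors through a cocommutative quotient bialgebra. If $B$ is Hopf, these can be chosen Hopf ([C1] for coactions, [C2] for actions). The proof rests on Schauenburg's formula [Sch] for the flip of a Hopf algebra:

$$\tau=(\mu\otimes\mu)(S\otimes\Delta\mu\otimes S)(\Delta\otimes\Delta).\tag{1.1}$$

This paper treats weak Hopf algebras, or quantum groupoids [BNS]. Here (1.1) fails, and so does rigidity: the weak Hopf algebra $k^n$ carries a coaction of Wang's quantum permutation group $S_n^+$ [Wa]. We show that nonclassical symmetry arises only from direct sum decompositions.

### Terminology

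We work over a field $k$. The axioms of a weak Hopf algebra $K$ and its subalgebras $K_t,K_s$ are recalled in Section 2. We assume neither finite dimension nor bijectivity of the antipode. Put

$$h(K)=\dim(K_t\cap Z(K)),\qquad v(K)=\dim(K_t\cap K_s).$$

Call $K$ **indecomposable** if its *hypercenter* $K_t\cap K_s\cap Z(K)$ equals $k$. Examples are Hopf algebras, algebras of connected groupoids with finitely many objects, and weak Hopf algebras whose representation category is a fusion category. Over an algebraically closed field, every weak Hopf algebra is a finite direct sum of indecomposable ones (Lemma 2.3).

Let $K,L$ be weak Hopf algebras and $A$ a unital algebra. We regard elements of $L$ and of $A$ as elements of $L\otimes A$, and abbreviate $f\otimes\mathrm{id}_A$ to $f$. For $\xi\in L\otimes A$, let $\xi^{[r]}\in L^{\otimes n}\otimes A$ be $\xi$ with its $L$-leg in position $r$. A **family** is a linear map $\rho:K\to L\otimes A$ with

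$$\rho(xy)=\rho(x)\rho(y),\qquad \Delta\rho(x)=\rho(x_{(1)})^{[1]}\rho(x_{(2)})^{[2]}.\tag{1.2}$$

We call it

- **normalized** if $\rho(1)=1$ and $\varepsilon\rho(x)=\varepsilon(x)1_A$;
- **invertible** if $U:K\otimes A\to L\otimes A$, $x\otimes\theta\mapsto\rho(x)\theta$, is bijective;
- **classical** if its coefficients $f\rho(x)\in A$, for $f\in L^*$ and $x\in K$, commute with one another.

A rectangular matrix over $A$ is **magic** if each row and each column consists of pairwise orthogonal idempotents with sum $1$.

### New results

**Theorem A.** *Let a bialgebra $B$ coact or act on an indecomposable weak Hopf algebra $K$, preserving $\mu$ and $\Delta$. Assume one of the following:*

- *(a) $B$ is a Hopf algebra;*
- *(b) $K$ is a Hopf algebra;*
- *(c) the unit and counit of $K$ are preserved.*

*Then the antipode and the flip are preserved. A coaction factors through a commutative sub-bialgebra of $B$, and an action factors through a cocommutative quotient bialgebra.*

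*In case (a), these can be chosen Hopf, and the unit and counit are automatically preserved. In case (b), the unit is preserved if and only if the counit is.*

For $K$ Hopf, this is [C1, Theorem 0.2] and its complement in [C2], with the unit hypothesis removed. Theorem A follows from an extension of the algebraic theorem of [BK].

**Theorem B.** *A normalized family $K\to L\otimes A$ intertwines the antipodes. It is classical in each of the following cases:*

1. *$L$ is indecomposable and $h(K)\le h(L)$;*
2. *$K$ is indecomposable and $v(L)\le v(K)$;*
3. *$h(K)=1$ or $v(L)=1$.*

The next two theorems need no indecomposability assumption.

**Theorem C.** *Let $k$ be algebraically closed, and let $K=\bigoplus_\alpha K_\alpha$ and $L=\bigoplus_\beta L_\beta$ be the decompositions into indecomposables. The invertible families $K\to L\otimes A$ are exactly the maps*

$$\rho(x)=\sum_\beta g_{\beta\alpha}(x\otimes r_{\beta\alpha})\qquad(x\in K_\alpha),$$

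*where*

- *$(r_{\beta\alpha})$ is a magic matrix over $A$;*
- *$R_{\beta\alpha}\subseteq r_{\beta\alpha}Ar_{\beta\alpha}$ is a commutative subalgebra with unit $r_{\beta\alpha}$, possibly zero;*
- *$g_{\beta\alpha}:K_\alpha\otimes R_{\beta\alpha}\to L_\beta\otimes R_{\beta\alpha}$ is an isomorphism of weak Hopf algebras over $R_{\beta\alpha}$.*

**Theorem D.** *Let $k$ be algebraically closed, and let $K=\bigoplus_\lambda K_\lambda^{\oplus n_\lambda}$ be finite-dimensional, with the $K_\lambda$ indecomposable and pairwise non-isomorphic. Let $G_\lambda$ be the automorphism group scheme of $K_\lambda$. The universal Hopf algebra coacting on $K$ and preserving $\mu$ and $\Delta$ is the free product*

$$Q=\mathop{\ast}_\lambda\ \mathcal O(G_\lambda\wr_*S^+_{n_\lambda}).$$

Corollary 6.1 says exactly when $Q$ is commutative. Section 7 shows that the extra hypotheses in Theorem A and the inequalities in Theorem B cannot be omitted.

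The proof has two stages. The right side of (1.1) is now a truncated flip, which makes certain pairs of coefficients commute (Section 3). We then spread this commutation along two equivalence relations, one in the source and one in the target (Section 4).

## 2. Two equivalence relations

A weak Hopf algebra $K\neq0$ is an algebra and coalgebra with multiplicative $\Delta$ such that

$$(\Delta\otimes\mathrm{id})\Delta(1)=(\Delta(1)\otimes1)(1\otimes\Delta(1))=(1\otimes\Delta(1))(\Delta(1)\otimes1),$$

$$\varepsilon(xyz)=\varepsilon(xy_{(1)})\varepsilon(y_{(2)}z)=\varepsilon(xy_{(2)})\varepsilon(y_{(1)}z).$$

It also has a linear map $S$ satisfying

$$x_{(1)}S(x_{(2)})=\varepsilon_t(x),\qquad S(x_{(1)})x_{(2)}=\varepsilon_s(x),\qquad S(x_{(1)})x_{(2)}S(x_{(3)})=S(x),$$

where $\varepsilon_t(x)=\varepsilon(1_{(1)}x)1_{(2)}$ and $\varepsilon_s(x)=1_{(1)}\varepsilon(x1_{(2)})$. Put $K_t=\varepsilon_t(K)$ and $K_s=\varepsilon_s(K)$.

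We use the following standard facts [BNS, §§2.2–2.3]. They are formal consequences of the axioms and do not need the finite-dimensionality assumed there; see also [BCJ, §1]. Below, $z,z'\in K_t$ and $w,w'\in K_s$.

**(W1)** The maps $\varepsilon_t,\varepsilon_s$ are projections. Their images are finite-dimensional unital subalgebras that commute with each other, and $\Delta(1)\in K_s\otimes K_t$. Moreover
$$\Delta(zxz')=zx_{(1)}z'\otimes x_{(2)},\qquad\Delta(wxw')=x_{(1)}\otimes wx_{(2)}w'.$$

**(W2)** We have
$$\varepsilon(x\varepsilon_t(y))=\varepsilon(xy)=\varepsilon(\varepsilon_s(x)y),\qquad\varepsilon_t(x\varepsilon_t(y))=\varepsilon_t(xy),\qquad\varepsilon_t(zx)=z\varepsilon_t(x),$$
$$x_{(1)}\otimes\varepsilon_t(x_{(2)})=1_{(1)}x\otimes1_{(2)},\qquad\varepsilon_s(x_{(1)})\otimes x_{(2)}=1_{(1)}\otimes x1_{(2)}.$$

**(W3)** $S$ is a unital algebra anti-homomorphism and a counital coalgebra anti-homomorphism. It restricts to bijections $K_s\to K_t$ and $K_t\to K_s$, which agree with $\varepsilon_t$ and $\varepsilon_s$ respectively.

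**(W4)** We have $1_{(1)}w\otimes1_{(2)}=1_{(1)}\otimes1_{(2)}S(w)$. The element $e=S(1_{(1)})\otimes1_{(2)}$ satisfies $(z\otimes1)e=e(1\otimes z)$ and $\mu(e)=1$. In particular, $K_t$ is separable.

The hypotheses and conclusions of Theorem B are unaffected by extension of scalars. **In Sections 2–4 we therefore assume that $k$ is algebraically closed.**

Let $z_i$, $i\in I$, be the primitive central idempotents of $K_t$. Let $w_i$ be those of $K_s$, indexed so that $S(w_i)=z_i$. By (W4),

$$\Delta(1)=\sum_i\Delta_i,\qquad\Delta_i:=1_{(1)}w_i\otimes1_{(2)}=1_{(1)}\otimes1_{(2)}z_i\in K_sw_i\otimes K_tz_i.\tag{2.1}$$

The second legs of $\Delta(1)$ span $K_t$, so those of $\Delta_i$ span $K_tz_i$. Equation (2.1) also gives $S(z_i)=\varepsilon_s(z_i)=w_i$ and

$$\varepsilon(xz_iy)=\varepsilon(x1_{(1)})\varepsilon(1_{(2)}z_iy)=\varepsilon(xw_i1_{(1)})\varepsilon(1_{(2)}y)=\varepsilon(xw_iy).\tag{2.2}$$

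Define

$$i\sim_hj\iff z_iKz_j\ne0,\qquad\qquad i\sim_vj\iff z_iw_j\ne0.$$

The names refer to the horizontal and vertical edges in the picture of Hayashi's face algebras, where elements are squares with corners labelled by $I$. For $\Gamma\subseteq I$, put $\zeta_\Gamma=\sum_{i\in\Gamma}z_i$.

**Lemma 2.1.** *The relation $\sim_h$ is an equivalence relation, and its class sums $\zeta_\Gamma$ form a basis of $K_t\cap Z(K)$. Moreover*

$$i\sim_hj\iff\varepsilon(z_iKz_j)\ne0\iff w_iKw_j\ne0\iff z_i\in\varepsilon_t(Kz_j),$$

*and these conditions imply $z_i\in Kz_jK$.*

*Proof.* By (W1),
$$z_ixz_j=\varepsilon(z_ix_{(1)}z_j)x_{(2)},\qquad w_ixw_j=x_{(1)}\varepsilon(w_ix_{(2)}w_j).$$
With (2.2), this gives the first two equivalences.

By (W2), the space $M_j=\varepsilon_t(Kz_j)$ is stable under $z\mapsto\varepsilon_t(xz)$ for every $x\in K$. For $x\in K_t$, this map is left multiplication by $x$. For $x\in K_s$, it is right multiplication by $S(x)$. Thus $M_j$ is a two-sided ideal of $K_t$. It therefore contains $z_i$ exactly when $z_iM_j=\varepsilon_t(z_iKz_j)$ is nonzero. Since $\varepsilon\varepsilon_t=\varepsilon$, this gives the third equivalence. Also $M_j\subseteq Kz_jK$, because $\varepsilon_t(xz_j)=x_{(1)}z_jS(x_{(2)})$.

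Reflexivity is clear. Symmetry follows from $\varepsilon(z_ixz_j)=\varepsilon(w_jS(x)w_i)$. Transitivity holds because $z_i\in M_j$ implies $M_i\subseteq M_j$. Finally, $\sum c_iz_i$ is central in $K$ exactly when $c_i=c_j$ whenever $z_iKz_j\ne0$. ∎

**Lemma 2.2.** *The relation $\sim_v$ is an equivalence relation. Its class sums satisfy $\zeta_\Gamma=\sum_{i\in\Gamma}w_i$ and form a basis of $K_t\cap K_s$. If $i\sim_vj$, then multiplication by $z_i$ is injective on $K_sw_j$, and multiplication by $w_j$ is injective on $K_tz_i$.*

*Proof.* The last two maps are nonzero homomorphisms defined on simple algebras, so they are injective.

Reflexivity follows from $\varepsilon_t(z_iw_i)=z_i$, and symmetry from $S(z_jw_i)=z_iw_j$. If $i\sim_vj\sim_vl$, the injectivity just proved gives
$$(w_j\otimes1)\Delta(z_iw_l)=(z_i\otimes w_l)\Delta_j\ne0.$$
Hence $i\sim_vl$.

For a class $\Gamma$, we have $\zeta_\Gamma=\sum_{i,j\in\Gamma}z_iw_j=\sum_{j\in\Gamma}w_j$. Conversely, an element $u\in K_t\cap K_s$ is central in $K_t$, so $u=\sum c_iz_i$. Also $u=\varepsilon_s(u)=\sum c_jw_j$. Multiplying by $z_iw_j$ shows that $c_i=c_j$ when $i\sim_vj$. ∎

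Thus there are $h(K)$ $h$-classes and $v(K)$ $v$-classes. A **component** of $I$ is a class of the equivalence relation generated by $\sim_h$ and $\sim_v$.

**Lemma 2.3.** *Within a component, every $h$-class meets every $v$-class. The sums $\zeta_\alpha$ over components $\alpha$ form a basis of the hypercenter, and $K$ is the direct sum of the indecomposable weak Hopf algebras $K_\alpha=K\zeta_\alpha$.*

*Proof.* Suppose $l\sim_vj\sim_hi$. Then $0\ne w_lz_j\in w_lKz_iK$, so $w_lKw_mz_i\ne0$ for some $m$. Hence $l\sim_hm\sim_vi$. The two relations therefore commute, and their composite is the equivalence relation they generate. This proves the first claim.

The description of the hypercenter follows from Lemmas 2.1 and 2.2. The decomposition follows because $\zeta_\alpha$ is central, $S(\zeta_\alpha)=\zeta_\alpha$, and $\Delta(x\zeta_\alpha)=x_{(1)}\zeta_\alpha\otimes x_{(2)}\zeta_\alpha$ by (W1). ∎

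## 3. Local commutation

In Sections 3 and 4, $\rho:K\to L\otimes A$ is a normalized family. We use indices $i,j,l\in I$ for $K$ and $a,b,c\in J$ for $L$. Put

$$\rho^{(n)}(x^1\otimes\dots\otimes x^n)=\rho(x^1)^{[1]}\cdots\rho(x^n)^{[n]},$$

and let $\rho^{(0)}$ be the unit of $A$.

Consider an operation $f$ with $m$ inputs and $n$ outputs, defined on both $K$ and $L$. We call it **preserved** if $\rho^{(n)}f_K=f_L\rho^{(m)}$. The operations $\mu,\Delta,\eta,\varepsilon$ are preserved. So are linear combinations, composites and tensor products of preserved operations.

**Lemma 3.1.** *The operations $\varepsilon_t$, $\varepsilon_s$ and $S$ are preserved.*

*Proof.* The operations
$$\bar\varepsilon_t=(\varepsilon\mu\otimes\mathrm{id})(\mathrm{id}\otimes\Delta\eta),\qquad\bar\varepsilon_s=(\mathrm{id}\otimes\varepsilon\mu)(\Delta\eta\otimes\mathrm{id})$$
are preserved. By (W1), $\bar\varepsilon_t$ is a projection onto $K_t$, so $\rho(K_t)\subseteq L_t\otimes A$.

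The counit axiom gives $\varepsilon_t\bar\varepsilon_s=\varepsilon_t$, so $\varepsilon_t\rho=\varepsilon_t\rho\bar\varepsilon_s$. By (W2), $\bar\varepsilon_s\varepsilon_t=\bar\varepsilon_s$. Hence
$$\varepsilon_t\rho=\varepsilon_t\rho\varepsilon_t=\rho\varepsilon_t.$$
Applying this to the normalized family $K^{\mathrm{op,cop}}\to L^{\mathrm{op,cop}}\otimes A^{\mathrm{op}}$ shows that $\varepsilon_s$ is preserved.

For $S$ we use the usual uniqueness argument for antipodes. In the convolution algebra $\mathrm{Hom}(K,L\otimes A)$,
$$\rho S=\rho S*\rho\varepsilon_t=\rho S*\varepsilon_t\rho=\rho S*\rho*S\rho=\rho\varepsilon_s*S\rho=\varepsilon_s\rho*S\rho=S\rho.\qquad∎$$

**Lemma 3.2.** *Let $E(y\otimes x)=\sum_iw_iy\otimes xz_i$, and define $E$ likewise on $L\otimes L$. Then $E$, $E\tau$ and $\tau E\tau$ are preserved.*

*Proof.* Put $P(y\otimes x)=1_{(1)}y\otimes x1_{(2)}$. We first show that $P\tau$, $P$ and $\tau P\tau$ are preserved.

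By (W2), the right side of (1.1) sends $x\otimes y$ to
$$\varepsilon_s(x_{(1)})y_{(1)}\otimes x_{(2)}\varepsilon_t(y_{(2)})=1_{(1)}1_{(1')}y\otimes x1_{(2)}1_{(2')}=P(y\otimes x).$$
So $P\tau$ is preserved. By the unit axiom,
$$P(y\otimes x)=(\mathrm{id}\otimes\varepsilon\mu\otimes\mathrm{id})\bigl(P\tau(1\otimes y)\otimes P\tau(x\otimes1)\bigr),$$
so $P$ is preserved. By (W3), $\tau P\tau(x\otimes y)=xS(1_{(1)})\otimes S(1_{(2)})y$, so $\tau P\tau$ is preserved.

The operator $P$ is the action of $\sum_i\Delta_i\in K_s\otimes K_t^{\mathrm{op}}$ on $K\otimes K$. We claim that $\Delta_i$ is invertible in the block $K_sw_i\otimes(K_tz_i)^{\mathrm{op}}$.

Write $K_tz_i=R=\mathrm{End}(V)$. The map $S\otimes\mathrm{id}$ is an anti-isomorphism of this block onto $R\otimes R$. By (W4), the image $e_i$ of $\Delta_i$ satisfies $(z\otimes1)e_i=e_i(1\otimes z)$ for $z\in R$. Let $\sigma\in R\otimes R$ be the flip of $V\otimes V$. Then $e_i\sigma$ commutes with $R\otimes1$, so $e_i=(1\otimes g)\sigma$ for some $g\in R$. The second legs of $e_i$ span $R$, so $gR=R$. This proves the claim.

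We can therefore choose a polynomial $\chi$ with $\chi(0)=1$ that annihilates each $\Delta_i$ in its block, for both $K$ and $L$. Then $E=1-\chi(P)$ on both sides. This is a polynomial in $P$ without constant term. Hence $E\tau$ is a linear combination of the operations $P^n(P\tau)$, and $\tau E\tau=1-\chi(\tau P\tau)$. All three are preserved. ∎

For $M\subseteq L\otimes A$, let $\mathrm{cf}(M)\subseteq A$ be the span of the coefficients of its elements. Define

$$X_{ai}=\mathrm{cf}\bigl(\rho(Kz_i)z_a\bigr),\qquad Y_{ai}=\mathrm{cf}\bigl(w_a\rho(w_iK)\bigr).$$

Then $\sum_aX_{ai}=\mathrm{cf}(\rho(Kz_i))$ and $\sum_iX_{ai}=\mathrm{cf}(\rho(K)z_a)$, and similarly for $Y$. Both $\sum_{a,i}X_{ai}$ and $\sum_{a,i}Y_{ai}$ equal $\mathrm{cf}(\rho(K))$. So $\rho$ is classical exactly when every $X_{ai}$ commutes with every $Y_{bj}$.

**Lemma 3.3.** *If $i=j$ or $a=b$, then $[X_{ai},Y_{bj}]=0$.*

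*Proof.* Let $D=\rho^{(2)}-\tau\rho^{(2)}\tau$, so that $D(y\otimes x)=[\rho(y)^{[1]},\rho(x)^{[2]}]$. Using in turn that $\tau E\tau$, $E\tau$ and $E$ are preserved, we get
$$\tau\rho^{(2)}\tau E=E\tau\rho^{(2)}\tau=\rho^{(2)}E=E\rho^{(2)}.$$
Thus $DE=0$, which is the case $i=j$, and $ED=0$, which is the case $a=b$. ∎

**Lemma 3.4.** *There is a magic matrix $(p_{ai})$ with*
$$\rho(z_i)=\sum_az_a\otimes p_{ai},\qquad\rho(w_i)=\sum_aw_a\otimes p_{ai}.$$
*Moreover, $p_{ai}\in X_{ai}\cap Y_{ai}$ and $X_{ai}+Y_{ai}\subseteq p_{ai}Ap_{ai}$.*

*Proof.* The operation
$$x\mapsto S(\varepsilon_s(x_{(1)}))x_{(2)}=S(1_{(1)})x1_{(2)}$$
is preserved. By (W4), it projects $K_t$ onto its center, and likewise for $L_t$. Thus $\rho(z_i)\in Z(L_t)\otimes A$, which defines the $p_{ai}$. Applying $S$ gives the formula for $\rho(w_i)$. Since $\rho$ is a unital algebra map, each row $(p_{ai})_i$ consists of orthogonal idempotents with sum $1$.

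We have $\rho(z_i)z_a=z_a\otimes p_{ai}$ and $w_a\rho(w_i)=w_a\otimes p_{ai}$. Hence
$$p_{ai}\in X_{ai}\subseteq Ap_{ai},\qquad p_{ai}\in Y_{ai}\subseteq p_{ai}A.$$
By Lemma 3.3, $p_{ai}$ commutes with both spaces, so both lie in $p_{ai}Ap_{ai}$.

Evaluating $\rho^{(2)}E=E\rho^{(2)}$ on $w_i\otimes z_i$ gives $p_{ai}p_{bi}=0$ for $a\ne b$. By Lemma 2.1, there is $x\in Kz_i$ with $\varepsilon(x)=1$. Then $1=\varepsilon\rho(x)\in\sum_aAp_{ai}$. Multiplying on the right by $1-\sum_ap_{ai}$ gives $\sum_ap_{ai}=1$. ∎

## 4. Propagation and the proof of Theorem B

**Lemma 4.1.** *Suppose $p_{ai}p_{bj}\ne0$. Then $i\sim_hj$ implies $a\sim_hb$, and $a\sim_vb$ implies $i\sim_vj$.*

*Proof.* If $i\sim_hj$, write $z_i=\varepsilon_t(xz_j)$. Then
$$0\ne z_a\otimes p_{ai}p_{bj}=z_a\rho(z_i)p_{bj}=\varepsilon_t\bigl(z_a\rho(x)\rho(z_j)p_{bj}\bigr)=\varepsilon_t\bigl(z_a\rho(x)z_bp_{bj}\bigr).$$
So $z_aLz_b\ne0$. The second claim follows from $\rho(z_iw_j)z_aw_b=z_aw_b\otimes p_{ai}p_{bj}$. ∎

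**Lemma 4.2 (propagation).** *Let $\theta\in A$.*

1. *If $\theta$ commutes with $\sum_aX_{ai}$ and $j\sim_hi$, then it commutes with $\sum_aX_{aj}$.*
2. *If $\theta$ commutes with $\sum_iX_{ai}$ and $b\sim_va$, then it commutes with $\sum_iX_{bi}$.*

*Proof.* Put $d(x)=\theta\rho(x)-\rho(x)\theta$. The map $d$ intertwines $\varepsilon_t$ and $\varepsilon_s$, and it satisfies
$$d(xy)=d(x)\rho(y)+\rho(x)d(y),\tag{4.1}$$
$$\Delta d(x)=d(x_{(1)})^{[1]}\rho(x_{(2)})^{[2]}+\rho(x_{(1)})^{[1]}d(x_{(2)})^{[2]}.\tag{4.2}$$

(1) We assume $d(Kz_i)=0$. By (4.1), $d(x)\rho(Kz_i)=0$ for all $x$, and hence $d(x)\rho(Kz_iK)=0$. By Lemma 2.1, $z_j\in Kz_iK$, so $d(x)\rho(z_j)=0$. Also $z_j\in\varepsilon_t(Kz_i)$, so $d(z_j)=0$. Now (4.1) gives $d(xz_j)=0$.

(2) We assume $d(K)z_a=0$. Multiply (4.2) on the right by $z_a$ in the first leg. By (W1), the left side becomes $\Delta(d(x)z_a)=0$. The first term on the right also vanishes. Therefore
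$$\bigl(\rho(x_{(1)})z_a\bigr)^{[1]}d(x_{(2)})^{[2]}=0\qquad(x\in K).$$
Convolving on the left with $x\mapsto(S\rho(x))^{[1]}$ gives
$$\bigl(\varepsilon_s(\rho(x_{(1)}))\,z_a\bigr)^{[1]}d(x_{(2)})^{[2]}=0.$$
We also have
$$\varepsilon_s(d(x))\,z_a=d(\varepsilon_s(x))z_a=0.$$
Multiplication by $z_a$ is injective on $L_sw_b$, by Lemma 2.2. The last two displays therefore give
$$\bigl(\varepsilon_s(\rho(x_{(1)}))\,w_b\bigr)^{[1]}d(x_{(2)})^{[2]}=0,\qquad\varepsilon_s(d(x))\,w_b=0.$$

Define $f\in L^*$ by $f(y)=\varepsilon(\varepsilon_s(y)w_b)$. We have just shown that applying $f$ to the first leg kills both terms on the right of (4.2). By (W2) and (2.2), $f(y)=\varepsilon(yz_b)$, so $(f\otimes\mathrm{id})\Delta(y)=yz_b$. Hence $d(x)z_b=0$. ∎

Taking $\theta\in Y_{bj}$ and using Lemma 3.3, we obtain

$$[X_{ai},Y_{bj}]=0\qquad\text{if }i\sim_hj\text{ or }a\sim_vb.\tag{4.3}$$

The relation $\sim_h$ is available only in the source, and $\sim_v$ only in the target. To combine them we need a converse to one half of Lemma 4.1:

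- **(H)** $p_{ai}p_{bj}=0$ whenever $a\sim_hb$ and $i\not\sim_hj$;
- **(V)** $p_{ai}p_{bj}=0$ whenever $i\sim_vj$ and $a\not\sim_vb$.

**Proposition 4.3.** *Under (H), $[X_{ai},Y_{bj}]=0$ whenever $a,b$ lie in the same component. Under (V), the same holds whenever $i,j$ lie in the same component.*

*Proof.* Assume (H). By Lemma 2.3, choose $c$ with $a\sim_vc\sim_hb$. We claim that $Y_{bj}$ commutes with $X_{cl}$ for every $l$. If $l\sim_hj$, this is (4.3). Otherwise $p_{cl}p_{bj}=p_{bj}p_{cl}=0$ by (H), and the two spaces annihilate each other by Lemma 3.4. Lemma 4.2(2) now lets us replace $c$ by $a$.

Assume (V), and choose $l$ with $i\sim_hl\sim_vj$. Then $Y_{bj}$ commutes with $X_{cl}$ for every $c$: use (4.3) if $c\sim_vb$, and (V) otherwise. Lemma 4.2(1) lets us replace $l$ by $i$. ∎

**Proof of Theorem B.** The claim about antipodes is Lemma 3.1, and case 3 follows from (4.3).

*Case 1.* By Proposition 4.3, it suffices to prove (H). Put $m=h(L)$. Since $J$ has one component, we can choose representatives $c_1,\dots,c_m$ of its $h$-classes inside a single $v$-class. By (4.3), all entries of $p$ in rows $c_1,\dots,c_m$ commute. The products
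$$\omega=p_{c_1i_1}\cdots p_{c_mi_m},\qquad(i_1,\dots,i_m)\in I^m,$$
sum to $1$. If $\omega\ne0$, Lemma 4.1 shows that the $i_r$ are pairwise $h$-inequivalent. Since $h(K)\le m$, they then represent all the $h$-classes of $I$.

Suppose $a\sim_hb$ and $p_{ai}p_{bj}\ne0$. Choose $\omega$ with $p_{ai}\omega p_{bj}\ne0$, and choose $r,s$ with $i\sim_hi_r$ and $j\sim_hi_s$. The factors of $\omega$ commute, so $p_{ai}p_{c_ri_r}\ne0$ and $p_{c_si_s}p_{bj}\ne0$. Lemma 4.1 gives $c_r\sim_ha\sim_hb\sim_hc_s$. Thus $r=s$ and $i\sim_hj$, which proves (H).

*Case 2.* It suffices to prove (V). Put $m=v(K)$, and choose representatives $l_1,\dots,l_m$ of the $v$-classes of $I$ inside a single $h$-class. The entries of $p$ in these columns commute, and the products $\omega=p_{a_1l_1}\cdots p_{a_ml_m}$ sum to $1$. If $\omega\ne0$, the $a_r$ are pairwise $v$-inequivalent, so they represent all the $v$-classes of $J$.

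Suppose $i\sim_vj$ and $p_{ai}\omega p_{bj}\ne0$. Choose $r,s$ with $a\sim_va_r$ and $b\sim_va_s$. Lemma 4.1 gives $l_r\sim_vi\sim_vj\sim_vl_s$. Thus $r=s$ and $a\sim_vb$, which proves (V). ∎

## 5. Proof of Theorem A

In this section $k$ is arbitrary.

**Lemma 5.1.** *Let $\rho:K\to L\otimes A$ be a family.*

1. *If $\rho$ is invertible, then it is normalized.*
2. *If $K$ and $L$ are Hopf algebras, then $\rho$ is a normalized family over $\pi A\pi$ for some idempotent $\pi\in A$.*

*Proof.* Put $\phi=\varepsilon\rho$. Applying $\mathrm{id}\otimes\varepsilon$ to (1.2) gives
$$\rho(x)=\rho(x_{(1)})\phi(x_{(2)}).\tag{5.1}$$

(1) The element $\rho(1)$ is a left identity on the image of $U$, so $\rho(1)=1$. By (5.1) and injectivity of $U$, we have $x\otimes1=x_{(1)}\otimes\phi(x_{(2)})$. Hence $\phi(x)=\varepsilon(x)1$.

(2) The idempotent $u=\rho(1)$ satisfies $\Delta u=u^{[1]}u^{[2]}$. With $\pi=\phi(1)$, this gives $u=u\pi$ and $uS(u)=\pi$. Hence
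$$u=u\cdot uS(u)=uS(u)=\pi.$$
So $\rho$ is a unital algebra map into $L\otimes\pi A\pi$. Convolving (5.1) on the left with $\rho S$ gives $\phi(x)=\varepsilon(x)\pi$. ∎

**Coactions.** A coaction $\rho(x)=x_{\langle0\rangle}\otimes x_{\langle1\rangle}$ preserving $\mu$ and $\Delta$ is a family $K\to K\otimes B$. In case (a) it is invertible, with
$$U^{-1}(x\otimes b)=x_{\langle0\rangle}\otimes S_B(x_{\langle1\rangle})b.$$
By Lemma 5.1, in all three cases $\rho$ is normalized, over a corner of $B$ in case (b). That lemma also gives the claims about the unit and counit.

By Theorem B(1) with $L=K$, the antipode is preserved and the elements of the coefficient coalgebra $C\subseteq B$ commute. So the flip is preserved, and $C$ generates a commutative sub-bialgebra.

Suppose $B$ is Hopf. If $\theta\in B$ commutes with a subcoalgebra $C'$, then it commutes with $S_B(C')$. Indeed, $\theta\varepsilon$ commutes with the inclusion in the convolution algebra $\mathrm{Hom}(C',B)$, and hence with its inverse. By induction, $C$ commutes with every $S_B^n(C)$. A second induction shows that $S_B^n(C)$ commutes with every $S_B^m(C)$. These subcoalgebras generate a commutative Hopf subalgebra.

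**Actions.** For a finite-dimensional subcoalgebra $F\subseteq B$, the formula $\rho_F(x)(b)=b\cdot x$ defines a family
$$\rho_F:K\to\mathrm{Hom}(F,K)=K\otimes F^*.$$
Here $U(g)(b)=b_{(1)}\cdot g(b_{(2)})$. In case (a), its inverse is $U^{-1}(g)(b)=S_B(b_{(1)})\cdot g(b_{(2)})$.

Apply Lemma 5.1 and Theorem B to every $\rho_F$. Since $B$ is the union of the subcoalgebras $F$, we get all the preservation claims. We also find that the elements of the span $C\subseteq B^*$ of the functionals $b\mapsto f(b\cdot x)$ commute.

Let $R\subseteq B^*$ be the commutative unital subalgebra generated by $C$. As the annihilator of a subalgebra, $R^\perp$ is a coideal. The space $C$ is stable under left and right translation by $B$. Hence so is $R$, and $R^\perp$ is an ideal. The action factors through the bialgebra $B/R^\perp$. This quotient is cocommutative because the commutative algebra $R$ separates its points.

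If $B$ is Hopf, this quotient is Hopf by [C2]. A suitable Hopf quotient can also be obtained directly. Let $\Lambda:B\to\mathrm{End}(K)$ be the action, and put $C_n=C\circ S_B^n$. The map $\Lambda S_B^n$ is an algebra map to $\mathrm{End}(K)$ or its opposite, with convolution inverse $\Lambda S_B^{n+1}$. A functional $\theta\in B^*$ commutes with $C_n$ exactly when $\theta(\cdot)\mathrm{id}$ commutes with $\Lambda S_B^n$ under convolution. In that case it also commutes with $C_{n+1}$.

As before, all the $C_n$ therefore commute. They generate a commutative subalgebra $R'$ that is stable under translations and under $S_B^*$. Then $B/R'^\perp$ is the required cocommutative Hopf quotient. ∎

## 6. Arbitrary weak Hopf algebras

In this section $k$ is algebraically closed.

**Proof of Theorem C.** Suppose first that $\rho$ has the stated form. Orthogonality in the rows of $r$ makes $\rho$ multiplicative, and orthogonality in the columns gives the second identity in (1.2). We have
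$$K\otimes A=\bigoplus_{\alpha,\beta}K_\alpha\otimes r_{\beta\alpha}A,\qquad L\otimes A=\bigoplus_{\alpha,\beta}L_\beta\otimes r_{\beta\alpha}A.\tag{6.1}$$
On each summand, $U$ is the bijection $g_{\beta\alpha}\otimes_{R_{\beta\alpha}}\mathrm{id}$. So $\rho$ is an invertible family.

Conversely, let $\rho$ be an invertible family. It is normalized by Lemma 5.1, so Sections 3 and 4 apply.

*Step 1: surjectivity of $U$ gives (H).* Let $\Gamma\subseteq I$ be an $h$-class, and put $s_a=\sum_{i\in\Gamma}p_{ai}$. Since $\zeta_\Gamma$ is central, $\rho(\zeta_\Gamma)=\sum_az_a\otimes s_a$ commutes with each $\rho(x)$. Hence
$$s_a\,z_a\rho(x)z_b=z_a\rho(x)z_b\,s_b=s_b\,z_a\rho(x)z_b,$$
where the second equality is Lemma 3.3. Since $\rho(K)A$ spans $L\otimes A$, we get $z_aLz_b\otimes(s_a-s_b)=0$. So $s_a=s_b$ when $a\sim_hb$. In that case, for $i\in\Gamma$ and $j\notin\Gamma$,
$$p_{ai}p_{bj}=p_{ai}s_ap_{bj}=p_{ai}s_bp_{bj}=0.$$

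*Step 2: injectivity of $U$ gives (V).* We have $\rho(z_i)p_{ai}=\rho(z_i)z_a$ and $\rho(w_j)p_{bj}=\rho(w_j)w_b$. Since $z_i$ and $w_j$ commute,
$$U(w_jz_i\otimes p_{ai}p_{bj})=\rho(w_jz_i)z_ap_{bj}=\rho(z_iw_j)p_{bj}z_a=\rho(z_iw_j)w_bz_a.$$
If $a\not\sim_vb$, this is zero. If also $w_jz_i\ne0$, then $p_{ai}p_{bj}=0$.

*Step 3: the magic matrix.* By Steps 1 and 2 and Lemma 4.1, whenever $p_{ai}p_{bj}\ne0$ we have
$$i\sim_hj\iff a\sim_hb,\qquad i\sim_vj\iff a\sim_vb.$$
For a component $\alpha\subseteq I$, put $r_{a\alpha}=\sum_{i\in\alpha}p_{ai}$. If $a\sim_hb$ or $a\sim_vb$, then
$$r_{a\alpha}(1-r_{b\alpha})=0=(1-r_{a\alpha})r_{b\alpha},$$
so $r_{a\alpha}=r_{b\alpha}$. Thus $r_{a\alpha}$ depends only on the component $\beta$ of $a$; call it $r_{\beta\alpha}$. In the same way, $r'_{\beta\alpha}=\sum_{a\in\beta}p_{ai}$ is independent of $i\in\alpha$.

For $a\in\beta$ and $i\in\alpha$, we have $r_{\beta\alpha}p_{ai}=p_{ai}$ and $p_{ai}r'_{\beta\alpha}=p_{ai}$. Summing the first identity over $a$ and the second over $i$ gives
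$$r'_{\beta\alpha}=r_{\beta\alpha}r'_{\beta\alpha}=r_{\beta\alpha}.$$
The rows of $r$ and the columns of $r'$ are complete systems of orthogonal idempotents, so $r$ is magic.

*Step 4: the isomorphisms.* For $x\in K_\alpha$, put $\rho_{\beta\alpha}(x)=\rho(x)\zeta_\beta$. This map satisfies (1.2). Its coefficient space is
$$C=\sum_{a\in\beta,\ i\in\alpha}X_{ai}=\sum_{a\in\beta,\ i\in\alpha}Y_{ai}\ \subseteq\ A_{\beta\alpha}:=r_{\beta\alpha}Ar_{\beta\alpha}.$$
By Proposition 4.3, the elements of $C$ commute.

The bijection $U$ maps each summand in (6.1) into the corresponding summand, and hence bijectively onto it. Being right $A$-linear, it restricts to a bijection
$$K_\alpha\otimes A_{\beta\alpha}\to L_\beta\otimes A_{\beta\alpha}.$$

Let $C'$ be the commutant of $C$ in $A_{\beta\alpha}$, and let $R_{\beta\alpha}$ be the commutant of $C'$ in $A_{\beta\alpha}$. Then $R_{\beta\alpha}$ is commutative and contains $C$. Our bijection commutes with both left and right multiplication by elements of $C'$. It therefore restricts to a bijection between the subspaces on which these multiplications agree:
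$$g_{\beta\alpha}:K_\alpha\otimes R_{\beta\alpha}\to L_\beta\otimes R_{\beta\alpha}.$$
This map is $R_{\beta\alpha}$-linear and preserves $\mu$ and $\Delta$. By Lemmas 5.1 and 3.1, it preserves the remaining structure. ∎

We recall Bichon's free wreath product [Bi]. For an affine group scheme $G$, the algebra $\mathcal O(G\wr_*S_n^+)$ is the universal unital algebra receiving multiplicative linear maps $\nu_{\beta\alpha}$ from $\mathcal O(G)$, for $1\le\alpha,\beta\le n$, such that $(\nu_{\beta\alpha}(1))$ is magic. Its Hopf structure is
$$\Delta\nu_{\beta\alpha}(f)=\sum_\gamma\nu_{\beta\gamma}(f_{(1)})\otimes\nu_{\gamma\alpha}(f_{(2)}),$$
$$\varepsilon\nu_{\beta\alpha}(f)=\delta_{\beta\alpha}\varepsilon(f),\qquad S\nu_{\beta\alpha}(f)=\nu_{\alpha\beta}(Sf).$$
The $n$ copies of $\mathcal O(G)$ in Bichon's presentation are the maps $\sum_\alpha\nu_{\beta\alpha}$. Theorem D is analogous to his theorem on disjoint unions of connected graphs.

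**Proof of Theorem D.** For $x\in K_\lambda$, let $x^\alpha$ be its copy in the $\alpha$-th summand of that type. Using the tautological coaction of $\mathcal O(G_\lambda)$, define
$$\rho_Q(x^\alpha)=\sum_\beta x_{\langle0\rangle}^\beta\otimes\nu_{\beta\alpha}(x_{\langle1\rangle}).$$
This is a coaction of $Q$, and it preserves $\mu$ and $\Delta$ by Theorem C.

Let $\rho$ be a coaction of a Hopf algebra $B$ preserving $\mu$ and $\Delta$. It is an invertible family, so Theorem C applies. Each $g_{\beta\alpha}$ is an $R_{\beta\alpha}$-point of the scheme of isomorphisms between two summands. This scheme is affine of finite type. If the summands are not isomorphic, it is empty by the Nullstellensatz, so $r_{\beta\alpha}=0$. If both summands are copies of $K_\lambda$, the point is a unital algebra map $\mathcal O(G_\lambda)\to R_{\beta\alpha}$. Since $r$ is magic, these maps define an algebra map $\Phi:Q\to B$ with $(\mathrm{id}\otimes\Phi)\rho_Q=\rho$.

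Let $u$ be the matrix of $\rho_Q$. The entries of the tautological matrix of $G_\lambda$ and of its inverse generate $\mathcal O(G_\lambda)$, even as a non-unital algebra. Hence the entries of $u$ and of $u^{-1}=S(u)$ generate $Q$. A unital algebra map on $Q$ is therefore determined by its values on $u$.

This proves that $\Phi$ is unique. It also proves $\Delta\Phi=(\Phi\otimes\Phi)\Delta$ and $\varepsilon\Phi=\varepsilon$, since these identities hold on $u$. So $\Phi$ is a morphism of Hopf algebras. ∎

**Corollary 6.1.** *In Theorem D, discard every $\lambda$ for which $n_\lambda=1$ and $G_\lambda$ is trivial. Then $Q$ is commutative if and only if one of the following holds:*

- *no index remains;*
- *one index remains, and it has $n_\lambda=1$;*
- *one index remains, and it has $n_\lambda\in\{2,3\}$ and $G_\lambda$ trivial.*

*Proof.* The discarded factors are exactly those equal to $k$. A free product of two algebras of dimension greater than $1$ is noncommutative. The algebra $\mathcal O(G\wr_*S_n^+)$ equals $\mathcal O(G)$ when $n=1$, and it always surjects onto the $n$-fold free power of $\mathcal O(G)$. It remains to recall that $\mathcal O(S_n^+)$ is commutative exactly when $n\le3$, over any field.

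For $n\le2$ this is clear. For $n=3$, we have $u_{11}u_{22}u_{13}=u_{11}(1-u_{21}-u_{23})u_{13}=0$. So $u_{11}u_{22}=u_{11}u_{22}u_{11}$, and by symmetry this equals $u_{22}u_{11}$. For $n\ge4$, take a block-diagonal magic matrix with two $2\times2$ blocks built from noncommuting idempotents. ∎

**Corollary 6.2.** *Let $k$ be algebraically closed of characteristic $0$. If two finite-dimensional weak Hopf algebras admit an invertible family over a nonzero algebra, then they are isomorphic.*

*Proof.* As above, $r_{\beta\alpha}=0$ unless $K_\alpha\cong L_\beta$. Sum the entries of $r$ belonging to one isomorphism type, first by rows and then by columns. This shows that the type has the same multiplicity in $K$ and in $L$. ∎

## 7. Examples and a categorical complement

Let $M=M_2(k)$ with $\Delta(e_{ij})=e_{ij}\otimes e_{ij}$, the algebra of the pair groupoid on two objects. It has $(h,v)=(1,2)$. Its dual $M^*$, with dual basis $f_{ij}$, has $(h,v)=(2,1)$. Both are indecomposable.

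**Example 7.1 (Theorem A fails if none of (a)–(c) is assumed).** Let $B$ be the bialgebra of the monoid $\{1\}\cup\{b_{ij}:1\le i,j\le2\}$, where $b_{ij}b_{lm}=b_{im}$. The coaction $e_{ij}\mapsto e_{ij}\otimes b_{ij}$ on $M$ preserves $\mu$ and $\Delta$. But $b_{11}b_{22}\ne b_{22}b_{11}$.

This coaction preserves neither the unit nor the counit. I have not determined whether one of the two would suffice in (c).

**Example 7.2 (the inequalities in Theorem B cannot be relaxed by one).** Let $H=k[\mathbb Z/3]$, with its inversion automorphism $\iota$. Let $\pi_1,\pi_2$ be noncommuting idempotents in an algebra $A$. Put $K=M^*\otimes H$ and $L=M\otimes H$, and define
$$\rho(f_{ij}\otimes x)=\delta_{ij}\,e_{ii}\otimes\bigl(x\otimes\pi_i+\iota(x)\otimes(1-\pi_i)\bigr).$$
For each $i$, the bracket is a normalized family $H\to H\otimes A$. The $f_{ij}$ are orthogonal idempotents with sum $1$, and they satisfy $\Delta f_{ij}=\sum_lf_{il}\otimes f_{lj}$ and $\varepsilon(f_{ij})=\delta_{ij}$. It follows that $\rho$ is a normalized family. Its coefficients include $\pi_1$ and $\pi_2$, so it is not classical.

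Here both algebras are indecomposable, $h(K)=h(L)+1$ and $v(L)=v(K)+1$. In particular, no single formula like (1.1), built from the structure maps, can express the flip of all indecomposable weak Hopf algebras. Such a formula would force this family to be classical.

Finally, the unit can also be removed from the categorical statement [C1, Theorem 0.1]. That theorem recovers the antipode and flip of a Hopf monoid from $\mu$, $\Delta$ and one of $\eta,\varepsilon$, using a retraction closure that includes inversion.

**Proposition 7.3.** *For a Hopf monoid in a symmetric monoidal category, put $T=(\mathrm{id}\otimes\mu)(\Delta\otimes\mathrm{id})$. Then $S=\mu T^{-3}\Delta$. Hence the antipode and the flip lie in the monoidal subcategory generated by $\mu$, $\Delta$ and $T^{-1}$.*

*Proof.* For an endomorphism $f$, put
$$T_f=(\mathrm{id}\otimes\mu)(\mathrm{id}\otimes f\otimes\mathrm{id})(\Delta\otimes\mathrm{id}).$$
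The monoid and comonoid axioms give $T_fT_g=T_{f*g}$, $T_{\eta\varepsilon}=\mathrm{id}$ and $\mu T_f\Delta=\mathrm{id}*f*\mathrm{id}$. So $T^{-1}=T_S$, and
$$\mu T^{-3}\Delta=\mathrm{id}*S*S*S*\mathrm{id}=S.$$
Now apply (1.1). ∎
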